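\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
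\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ms}{\mathbin{::}}

\begin{document}
\title{Cartan Envelopes for Noncommutative Regular Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitts proved that a regular inclusion $\D\subseteq\C$ with $\D$ abelian has a Cartan envelope exactly when it has the faithful unique pseudo-expectation property. We remove the hypothesis that $\D$ is abelian. For an arbitrary regular inclusion, both properties are equivalent to the ideal intersection property for all intermediate algebras, and the envelope is unique. We also prove that a regular inclusion has a unique pseudo-expectation if and only if it is aperiodic. These results answer, for all regular inclusions, a question of Pitts and Zarikian and a question of Kwa\'sniewski and Meyer.

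For abelian $\D$, Pitts conjectured that $\C$ is nuclear if and only if its Cartan envelope is. We show that one implication holds and that the other fails, even for simple separable algebras. We end with examples answering two more of his questions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of Kumjian~\cite{Ku} and Renault~\cite{Re} describes a $C^*$-algebra with a Cartan MASA by means of a twisted \'etale groupoid. Exel~\cite{Ex} extended it to subalgebras that need not be abelian, with Fell bundles over inverse semigroups in place of twists. Kwa\'sniewski and Meyer~\cite{KM1} then identified the bundles that occur. These descriptions require a conditional expectation onto the subalgebra, and many regular inclusions have none.

Pitts~\cite{P2,P} deals with this by embedding a regular inclusion $\D\subseteq\C$ in a smallest Cartan inclusion, its \emph{Cartan envelope}. His main theorem, \cite[Theorem~3.30]{P}, assumes that $\D$ is abelian. It says that the envelope exists precisely when there is only one pseudo-expectation from $\C$ into the injective envelope $I(\D)$ and this map is faithful. It also gives an equivalent condition on ideals. Inclusions with these properties are called \emph{pseudo-Cartan}.

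When $\D$ is not abelian, two basic questions about pseudo-expectations stand in the way of such a theorem.
\begin{itemize}
\item Pitts and Zarikian~\cite[Section~7.1, Q6]{PZ} asked whether the pseudo-expectation is unique when $\D$ has the ideal intersection property in every intermediate algebra. Zarikian found non-regular counterexamples and asked about the regular case~\cite[Question~3.2.1]{Z1}.
\item Kwa\'sniewski and Meyer showed that aperiodic inclusions have a unique pseudo-expectation, and asked about the converse~\cite[Remark~7.5]{KM2}. The converse is known for reduced crossed products and for abelian inclusions; see~\cite{Z2,Z3}.
\end{itemize}
The strongest results we know for regular inclusions are in~\cite{KM3}. Theorem~A there treats simple $\D$. Theorem~D treats \emph{topologically graded} regular inclusions: it answers the first question for them, and the second when the pseudo-expectation is faithful.

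We show that regularity alone suffices. No grading, commutativity, separability or approximate unit is needed. Theorem~\ref{aper} answers the second question for all regular inclusions. Our main result, Theorem~\ref{main}, answers the first and extends Pitts's theorem. Each column of the following table lists equivalent conditions on a regular inclusion; $\D^c$ is the relative commutant and ``iip'' is the ideal intersection property.
\begin{center}
\begin{tabular}{|l|l|}\hline
\textbf{$\D$ abelian \cite{P}} & \textbf{$\D$ arbitrary (Theorem~\ref{main})}\\ \hline
a Cartan envelope exists & a Cartan envelope exists\\ \hline
faithful unique pseudo-expectation & faithful unique pseudo-expectation\\ \hline
$\D^c$ is abelian, and $\D\subseteq\D^c$ & $\D\subseteq\C$ has the iip, as does\\
and $\D^c\subseteq\C$ have the iip & $\D\subseteq C^*(\D,v)$ for each normalizer $v$\\ \hline
& iip for every intermediate algebra\\ \hline
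& aperiodicity and the iip\\ \hline
\end{tabular}
\end{center}

The proofs in~\cite{P} pass through the MASA $\D^c$, which has no counterpart here. We work instead inside $I(\C)$. Section~\ref{found} shows that a regular inclusion with the ideal intersection property yields a canonical embedding $I(\D)\subseteq I(\C)$. For crossed products by groups this embedding is due to Hamana~\cite{H2}; see~\cite{KKS} for injective envelopes of partial actions. Section~\ref{unique} treats the two questions, and Section~\ref{env} constructs the envelope. The nearest precedent for a noncommutative envelope is work of Taylor~\cite{Ta}. He starts from an aperiodic inclusion with a faithful expectation into the local multiplier algebra, and obtains a closed action on that algebra.

Section~\ref{nuc} returns to abelian $\D$ and settles \cite[Conjecture~4.3.7]{P}, which asserts that $\C$ is nuclear if and only if its envelope is. Nuclearity does pass from $\C$ to the envelope. For untwisted groupoids covered by countably many bisections this is contained in work of Brix, Gonzales, Hume and Li~\cite{BGHL}; see also~\cite{BM}. Our contribution is mainly a counterexample to the converse. Section~\ref{ex} gives negative answers to \cite[Questions~8.1 and~8.5]{P}, and Section~\ref{qu} records what remains open.

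\section{Foundations}\label{found}

\subsection{Terminology and Notation}
Ideals are closed and two-sided, and ``ccp'' means contractive and completely positive. We use freely the Schwarz inequality, and the fact that a ccp map is a bimodule map over any $C^*$-subalgebra on which it is multiplicative~\cite[Proposition~1.5.7]{BO}.

\begin{definition}
An \emph{inclusion} $(\C,\D)$ is a $C^*$-algebra $\C$ with a non-zero $C^*$-subalgebra $\D$.
\begin{enumerate}
\item The \emph{normalizers} form the $*$-semigroup $\N(\C,\D)=\{v\in\C: v^*\D v\cup v\D v^*\subseteq\D\}$. The inclusion is \emph{regular} if they span a dense subspace of $\C$.
\item It has the \emph{ideal intersection property} if every non-zero ideal of $\C$ meets $\D$ non-trivially.
\item A \emph{pseudo-expectation} is a ccp map $\C\to I(\D)$ that fixes $\D$ pointwise. The inclusion has the \emph{faithful unique pseudo-expectation property} if there is only one and it is faithful.
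\item It is \emph{aperiodic} if, for every $c\in\C$ and every non-zero hereditary $C^*$-subalgebra $\cL\subseteq\D$,
\begin{equation}\label{kish}
\inf\{\dist(aca,\D): a\in\cL,\ a\geq0,\ \|a\|=1\}=0.
\end{equation}
\end{enumerate}
\end{definition}

\subsection{Injective Envelopes}
For non-unital $\cP$, $I(\cP)$ means the injective envelope of the unitization. The following is standard; see \cite{H1,FP} and \cite[Section~2.3]{P}.

\begin{fact}\label{inj}
For a $C^*$-algebra $\cP$, the algebra $I(\cP)$ is a unital $AW^*$-algebra with these properties.
\begin{enumerate}
\item\label{inj1} \emph{(Injectivity)} A ccp map into $I(\cP)$ extends to a ccp map on any larger $C^*$-algebra.
\item\label{inj2} \emph{(Rigidity)} The identity is the only ccp map on $I(\cP)$ that fixes $\cP$ pointwise.
\item\label{inj3} If $x\in I(\cP)$ and $x\cP=0$, then $x=0$. A unital $C^*$-algebra containing $\cP$ as an essential ideal embeds unitally in $I(\cP)$, by a map fixing $\cP$.
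\item\label{inj4} A ccp map on $I(\cP)$ that restricts to a $*$-monomorphism on $\cP$ is isometric. If $\cP\subseteq\Q\subseteq I(\cP)$, then $I(\Q)=I(\cP)$ and $(\Q,\cP)$ has the ideal intersection property.
\item\label{inj5} $\cP'\cap I(\cP)$ is the center $Z(I(\cP))$.
\end{enumerate}
\end{fact}

The next lemma is a relative form of the familiar reduction of completely positive maps to unital ones.

\begin{lemma}\label{factor}
Let $\cP$ and $\Q$ be unital $C^*$-algebras, each containing $\D_1$ as a unital $C^*$-subalgebra, with $\Q$ injective. Let $k\in\Q$, and let $\Phi:\cP\to\Q$ be completely positive with $\Phi(d)=k^*dk$ for $d\in\D_1$. Then $\Phi=k^*\Psi(\cdot)k$ for some ccp map $\Psi:\cP\to\Q$ that fixes $\D_1$.
\end{lemma}
\begin{proof}
Represent $\Q\subseteq B(\cH)$ unitally, and let $\Pi:B(\cH)\to\Q$ be a conditional expectation. Write $\Phi=V^*\pi(\cdot)V$ by Stinespring's theorem. The hypothesis shows that $dk\xi\mapsto\pi(d)V\xi$ defines a partial isometry $U$ with initial space $\overline{\D_1k\cH}$. It satisfies $Uk=V$ and $Ud=\pi(d)U$ for $d\in\D_1$. The projection $r=U^*U$ commutes with $\D_1$, and $rk=k$. Choose a ccp map $G:\cP\to B(\cH)$ fixing $\D_1$, and put
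\[\Psi(a)=\Pi\big(U^*\pi(a)U+(1-r)G(a)(1-r)\big).\qedhere\]
\end{proof}

\subsection{Embedding $I(\D)$ in $I(\C)$}\label{embed}
Throughout this subsection, \emph{$(\C,\D)$ is a regular inclusion with the ideal intersection property}. We write
\[\I=I(\D),\qquad \M=I(\C),\qquad \N=\N(\C,\D),\]
and let $\F$ be the set of pseudo-expectations for $(\M,\D)$. Every pseudo-expectation for $(\C,\D)$ extends to a member of $\F$. We fix a unital representation $\M\subseteq B(\cH)$ and a conditional expectation $\Pi:B(\cH)\to\M$.

Adjoining a unit to $\D$ can destroy regularity (Example~\ref{unit}), so we use the idealizer instead.

\begin{lemma}\label{D1}
Let $\D_1=\{c\in\C+\bbC1: c\D\cup\D c\subseteq\D\}$. Then $\D$ is an essential ideal of $\D_1$, and $v^*\D_1v\subseteq\D_1$ for $v\in\N$. In particular $v^*v,vv^*\in\D_1$.
\end{lemma}
\begin{proof}
Let $(e_\lambda)$ be an approximate unit for $\D$, and let $v\in\N$, $d\in\D$. Since $vd(vd)^*\in\D$, we have $e_\lambda vd\to vd$. So for $c\in\D_1$ we get $v^*cvd=\lim v^*(ce_\lambda)vd\in\D$. Taking adjoints gives $dv^*cv\in\D$.

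Let $K=\{c\in\C+\bbC1:c\D=\D c=0\}$. The same limit gives $Kv\subseteq K$. As $K=K^*$, regularity makes $K$ an ideal of $\C+\bbC1$. It meets $\D$ trivially, so $K\cap\C=0$, and $K=0$ by Fact~\ref{inj}\eqref{inj4}. If $c\in\D_1$ and $c\D=0$, then $c^*c\in K$, so $c=0$.
\end{proof}

We may therefore regard $\D_1$ as a unital subalgebra of $\I$ as well as of $\M$. By injectivity and rigidity, every $F\in\F$ fixes $\D_1$.

\begin{proposition}\label{joint}
If $0\leq h\in\M$ and $F(h)=0$ for all $F\in\F$, then $h=0$.
\end{proposition}
\begin{proof}
Fix $F\in\F$. We first show that $F(v^*hv)=0$ for $v\in\N$. Put $k=vv^*$ and $\ell=v^*v$. Let $\Theta,\Theta':\I\to\I$ be completely positive extensions of the maps $d\mapsto vdv^*$ and $d\mapsto v^*dv$ on $\D_1$. The map $m\mapsto\Theta(F(v^*mv))$ sends $d\in\D_1$ to $kdk$. By Lemma~\ref{factor} it equals $kF'(\cdot)k$ for some $F'\in\F$, so $\Theta(F(v^*hv))=0$. Lemma~\ref{factor} and rigidity also give $\Theta'\Theta(x)=\ell x\ell$ for $x\in\I$. Hence $\ell F(v^*hv)\ell=0$, and so
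\[F(v^*hv)=\lim_n\ell^{1/n}F(v^*hv)\ell^{1/n}=0.\]

Now write $F=V^*\pi(\cdot)V$, and let $\mathcal K$ be the closed span of the ranges of the operators $\pi(c)V$, $c\in\C$. By regularity and what we have just shown, $\pi(h)\mathcal K=0$. The compression of $\pi$ to $\mathcal K$ is a ccp map on $\M$ that is multiplicative on $\C$. If it kills $d\in\D$, then $dd^*=V^*\pi(d)\pi(d^*)V=0$. It is therefore injective on $\C$, by the ideal intersection property. By Fact~\ref{inj}\eqref{inj4} it is isometric on $\M$, so $h=0$.
\end{proof}

Let $\kappa:\I\to\M$ be a ccp map fixing $\D_1$. Rigidity gives $F\kappa=\mathrm{id}$ for $F\in\F$. For $x\in\I$, the positive element $h=\kappa(x^*x)-\kappa(x)^*\kappa(x)$ satisfies $F(h)\leq x^*x-x^*x=0$. By Proposition~\ref{joint}, $\kappa$ is a $*$-monomorphism. \emph{We identify $\I$ with $\kappa(\I)$.} Then $\F$ is the set of conditional expectations of $\M$ onto $\I$. The next lemma, applied to $\cP=\I$, shows that $\kappa$ is unique.

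\begin{lemma}\label{rigid}
Suppose $(\cP,\D)$ has a unique pseudo-expectation $\gamma$, and that $\gamma$ is multiplicative. Then $\gamma$ is the only ccp map $\cP\to\M$ that fixes $\D$.
\end{lemma}
\begin{proof}
Let $\psi$ be such a map. Then $F\psi=\gamma$ for all $F\in\F$. For $b\in\cP$ and $m=\psi(b)-\gamma(b)$,
\[F(m^*m)=F(\psi(b)^*\psi(b))-\gamma(b)^*\gamma(b)\leq\gamma(b^*b)-\gamma(b)^*\gamma(b)=0.\]
Proposition~\ref{joint} gives $m=0$.
\end{proof}

The \emph{support} of a set $S\subseteq\I$ is the smallest projection $p\in\I$ with $ps=s$ for all $s\in S$. As $\I$ is an $AW^*$-algebra, $xS=0$ implies $xp=0$ for $x\in\I$.

\begin{lemma}\label{tools}
The following statements hold.
\begin{enumerate}
\item\label{t1} Every element of $\D'\cap\M$ commutes with $\I$.
\item\label{t2} $v^*\I v\subseteq\I$ for $v\in\N$.
\item\label{t3} If $S\subseteq\I$ has support $p$, $m\in\M$ and $mS=0$, then $mp=0$.
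\item\label{t4} If $a,b\in\M$ and $a\D b=0$, then $a\I b=0$.
\item\label{t5} $Z(\M)\subseteq\I$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{t1} For a unitary $g\in\D'\cap\M$, apply Lemma~\ref{rigid} to the map $x\mapsto gxg^*$ on $\I$.

\eqref{t2} Fix $F\in\F$ and put $k=vv^*$. The map $\I\ni x\mapsto vF(v^*xv)v^*$ sends $d\in\D_1$ to $kdk$. By Lemmas~\ref{factor} and~\ref{rigid}, it sends every $x$ to $kxk$. Thus $m=F(v^*xv)-v^*xv$ satisfies $vmv^*=0$. Since $m=\lim(v^*v)^{1/n}m(v^*v)^{1/n}$, we get $m=0$.

\eqref{t3} For $F\in\F$ we have $F(m^*m)S=0$, so $F(pm^*mp)=0$. Apply Proposition~\ref{joint}.

\eqref{t4} Let $r$ be the projection onto the closed span of $\D b\cH$, and put $g=\Pi(r)$. Then $g\in\D'\cap\M$, $ag=0$ and $\D(gb-b)=0$. The support of $\D$ is $1$, so $gb=b$ by~\eqref{t3}. By~\eqref{t1}, $axb=axgb=agxb=0$ for $x\in\I$.

\eqref{t5} It suffices to consider a projection $e\in Z(\M)$. Let $p$ be the support of the ideal $J=\I\cap e\M$ of $\I$. By~\eqref{t3}, $p\leq e$, so $p\in J$ and $J=p\I$. For $v\in\N$, part~\eqref{t2} gives $v^*pv\in J$, whence $pv(1-p)=0$. The same holds for $v^*$, so $p\in\C'\cap\M=Z(\M)$. The ideal $(e-p)\M$ meets $\I$ trivially, hence also $\D$, hence also $\C$. By Fact~\ref{inj}\eqref{inj4}, $e=p$.
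\end{proof}

\section{Unique Pseudo-Expectations}\label{unique}

Both results of this section are proved one normalizer at a time.

\subsection{The Ideal Intersection Property}

\begin{proposition}\label{single}
Let $(\C,\D)$ be an inclusion and $v\in\N(\C,\D)$. If $(C^*(\D,v),\D)$ has the ideal intersection property, then all pseudo-expectations for $(\C,\D)$ agree at $v$.
\end{proposition}
\begin{proof}
We may assume $\C=C^*(\D,v)$. This inclusion is regular, so Section~\ref{embed} applies. Fix $F\in\F$ and put $y=F(v)$. We shall find $\zeta\in Z(\I)$ with $y=\zeta v$.

For $d_1,\dots,d_n\in\D_1$, the Schwarz inequality gives
\[[y^*d_i^*d_jy]\leq[F(v^*d_i^*d_jv)]=[v^*d_i^*d_jv].\]
So $dv\xi\mapsto dy\xi$ defines a contraction on the closed span of $\D_1v\cH$. Extended by zero, it commutes with $\D_1$. Applying $\Pi$ and Lemma~\ref{tools}\eqref{t1}, we get $\zeta\in\I'\cap\M$ with $\zeta v=y$. Likewise there is $\eta\in\I'\cap\M$ with $\eta v^*=y^*$. Let $c\in Z(\I)$ be the central support of $y$; it is the support of both $\I y$ and $\I y^*$. We may replace $\zeta$ by $c\zeta$.

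Let $g\in\I'\cap\M$ and $x\in\I$. Both $xy^*$ and $vxv^*$ lie in $\I$, and $y^*=v^*\zeta^*$. Hence
\[gvxy^*=g\zeta^*vxv^*\qquad\text{and}\qquad vgxy^*=vxy^*g=\zeta^*g\,vxv^*.\]
By Lemma~\ref{tools}\eqref{t3},
\begin{equation}\label{comm}
(gv-vg)c=0\quad\text{whenever $g\in\I'\cap\M$ commutes with $\zeta^*$.}
\end{equation}
Taking $g=c$ gives $cvc=vc$. The same argument for $v^*$ and $\eta$ gives $cv^*c=v^*c$. Thus $cv=vc$. Taking $g=\zeta^*$ in~\eqref{comm} now gives $\zeta^*v=v\zeta^*$. Since $v^*v\in\I$,
\[\zeta^*v^*v=v^*v\zeta^*=v^*\zeta^*v=y^*v=\eta v^*v.\]
It follows that $\zeta^*v^*=\eta v^*=y^*=v^*\zeta^*$. So $\zeta^*$ commutes with $\D$, $v$ and $v^*$, which generate $\C$. By Fact~\ref{inj}\eqref{inj5} and Lemma~\ref{tools}\eqref{t5}, $\zeta\in Z(\I)$.

Finally, let $F'\in\F$, and write $F'(v)=\zeta'v$ with $\zeta'\in Z(\I)$. As $\zeta v\in\I$,
\[F(v)=F'(\zeta v)=\zeta F'(v)=\zeta\zeta'v.\]
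The last expression is symmetric in $F$ and $F'$, so $F(v)=F'(v)$.
\end{proof}

\subsection{Aperiodicity}
The next theorem assumes neither faithfulness nor the ideal intersection property. The use of numerical ranges in its proof goes back to Kishimoto~\cite{Ki}.

\begin{theorem}\label{aper}
A regular inclusion has a unique pseudo-expectation if and only if it is aperiodic.
\end{theorem}
\begin{proof}
Every aperiodic inclusion has a unique pseudo-expectation~\cite[Theorem~3.6]{KM2}. Conversely, suppose $(\C,\D)$ is regular and has a unique pseudo-expectation.

The elements $c$ that satisfy~\eqref{kish} for all $\cL$ form a closed subspace. To see that it is closed under sums, choose $a$ with $\dist(aca,\D)$ small. After a small change by functional calculus, $a$ acts as a unit on a non-zero hereditary subalgebra $\cL'\subseteq\cL$. Any $a'\in\cL'$ chosen for a second element then works for $c$ as well.

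So it is enough to verify~\eqref{kish} for $v\in\N(\C,\D)$. Suppose instead that there are $\cL$ and $\eps>0$ with
\begin{equation}\label{bad}
\dist(ava,\D)\geq2\eps\quad\text{for all positive $a\in\cL$ of norm one.}
\end{equation}
For an irreducible representation $\pi$ of $\D$ on $\cH_\pi$, let $\E_\pi$ be the set of ccp maps $\C\to B(\cH_\pi)$ extending $\pi$. It is non-empty, convex and compact in the point-weak$^*$ topology.

\smallskip
\textsc{Claim 1.} \emph{The operators $\Psi(v)$, $\Psi\in\E_\pi$, span a space of dimension at most one.}

The closed span $X$ of $\D v\D$ satisfies $X^*X\cup XX^*\subseteq\D$, so it is an imprimitivity bimodule between two ideals of $\D$. Hence the representation of $\D$ on $X\otimes_\D\cH_\pi$ is irreducible or zero. By the Schwarz inequality, each $\Psi\in\E_\pi$ gives a contractive intertwiner $m\otimes\xi\mapsto\Psi(m)\xi$ from this representation to $\pi$. Such intertwiners form a space of dimension at most one. The intertwiner determines $\Psi(v)$ linearly, because $\pi(d)\Psi(v)\pi(d')=\Psi(dvd')$. This proves the claim.

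\smallskip
Choose $\Psi_\pi,\Psi'_\pi\in\E_\pi$ so that $t_\pi=\Psi_\pi(v)-\Psi'_\pi(v)$ has the largest possible norm. By Claim~1, every other such difference is $t_\pi$ times a scalar of modulus at most one.

\smallskip
\textsc{Claim 2.} \emph{$|\langle t_\pi\xi,\xi\rangle|\geq\eps$ for every unit vector $\xi\in\overline{\pi(\cL)\cH_\pi}$.}

Put $\delta=|\langle t_\pi\xi,\xi\rangle|$, and let $\phi$ be the pure state of $\D$ given by $\xi$. Let $\psi$ be a state of the unitization $\tilde\C$ that extends $\phi$. Compressing its GNS representation to the subspace generated by $\D$ and the cyclic vector gives $\Psi\in\E_\pi$ with $\psi(v)=\langle\Psi(v)\xi,\xi\rangle$. So there is a scalar $\lambda$ with $|\psi(v)-\lambda|\leq\delta$ for all such $\psi$.

By excision~\cite[Proposition~2.2]{AAP}, there is a net of positive contractions $a_i\in\D$ with $\phi(a_i)=1$ and $\|a_ida_i-\phi(d)a_i^2\|\to0$ for $d\in\D$. Kadison's transitivity theorem gives a positive contraction $b\in\cL$ with $\phi(b)=1$. Then $\|a_i(1-b)^2a_i\|\to0$, so $\|ba_ib-a_i\|\to0$. We may thus assume $a_i\in\cL$.

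Let $h$ be the real or imaginary part of $v-\lambda1$. Choose states $\omega_i$ of $\tilde\C$ with $|\omega_i(a_iha_i)|=\|a_iha_i\|$. Any weak$^*$ cluster point $\omega$ of the functionals $\omega_i(a_i\cdot a_i)$ has $\omega(1)\leq1$ and $\omega|_\D=\omega(1)\phi$. Hence $|\omega(h)|\leq\delta$. It follows that $\limsup\|a_iva_i-\lambda a_i^2\|\leq2\delta$, and~\eqref{bad} gives the claim.

\smallskip
By the Toeplitz--Hausdorff theorem, the numbers $\langle t_\pi\xi,\xi\rangle$ in Claim~2 form a convex set. So there is a scalar $z_\pi$ of modulus one with $\re\, z_\pi\langle t_\pi\xi,\xi\rangle\geq\eps$ for all these $\xi$. (Take $z_\pi=1$ if $\pi(\cL)=0$.) Fixing a non-zero positive $a\in\cL$, we have
\begin{equation}\label{half}
\re\big(\pi(a)z_\pi t_\pi\pi(a)\big)\geq\eps\pi(a)^2.
\end{equation}
Let $\pi$ run over representatives of the irreducible representations of $\D$. By injectivity there is a ccp map $\Lambda:\prod_\pi B(\cH_\pi)\to I(\D)$ with $\Lambda((\pi(d))_\pi)=d$. Composing $\Lambda$ with any family in $\prod_\pi\E_\pi$ gives a pseudo-expectation. If $r_\pi\in[-1,1]$, convexity shows that $r_\pi t_\pi$ is the difference of the values at $v$ of two members of $\E_\pi$. Uniqueness therefore gives $\Lambda((r_\pi t_\pi)_\pi)=0$. Taking for $r_\pi$ the real and imaginary parts of $z_\pi$, we get $\Lambda((z_\pi t_\pi)_\pi)=0$. Applying $\Lambda$ to~\eqref{half} yields $0\geq\eps a^2$, a contradiction.
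\end{proof}

\section{Cartan Envelopes}\label{env}

\begin{definition}
An \emph{aperiodic Cartan inclusion} is a regular aperiodic inclusion $(\A,\B)$ such that $\B$ contains an approximate unit for $\A$ and there is a faithful conditional expectation $\Delta:\A\to\B$.
\end{definition}

By Theorem~\ref{aper}, aperiodicity here just says that $\Delta$ is the only pseudo-expectation. These inclusions are Cartan in Exel's sense~\cite{KM1}. For abelian $\B$ they are exactly Renault's Cartan inclusions~\cite[Proposition~2.3.17]{P}.

\begin{definition}[cf.\ {\cite[Definition~3.14]{P}}]\label{defenv}
Let $(\C,\D)$ be a regular inclusion.
\begin{enumerate}
\item A \emph{regular expansion} $(\A,\B\ms\alpha)$ is an inclusion $(\A,\B)$ with a $*$-monomorphism $\alpha:\C\to\A$ such that $\alpha(\D)\subseteq\B$ and $\alpha(\N(\C,\D))\subseteq\N(\A,\B)$.
\item It is a \emph{Cartan package} if $(\A,\B)$ is an aperiodic Cartan inclusion and no proper $\Delta$-invariant $C^*$-subalgebra of $\A$ contains $\alpha(\C)$. In that case $\A=C^*(\alpha(\C)\cup\B)$.
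\item A Cartan package is a \emph{Cartan envelope} if $\alpha^{-1}|_{\alpha(\D)}$ extends to a $*$-monomorphism $\B\to I(\D)$.
\end{enumerate}
\end{definition}

\begin{remark}
For abelian $\D$, this is Pitts's notion of Cartan envelope. Indeed, an abelian $\B$ embeds in $I(\D)$ over $\D$ exactly when $(\B,\alpha(\D))$ has the ideal intersection property~\cite[Proposition~2.4.4]{P}. Moreover $\alpha(\C)$ and $\Delta(\alpha(\C))$ then generate a $\Delta$-invariant algebra~\cite[Proposition~3.15]{P}. For general $\B$ the ideal intersection property would be too weak: it would make $(M_2,M_2)$ an envelope for $(M_2,\bbC1)$.
\end{remark}

An inclusion with the faithful unique pseudo-expectation property has the ideal intersection property; this is part of \eqref{m2}$\Rightarrow$\eqref{m3} below. So the notation of Section~\ref{embed} is available in the following proposition.

\begin{proposition}\label{univ}
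Let $(\C,\D)$ be regular, with faithful unique pseudo-expectation $E$. Let $(\A',\B'\ms\alpha)$ be a regular expansion such that $\A'=C^*(\alpha(\C)\cup\B')$ and $\B'$ contains an approximate unit for $\A'$. Suppose $(\B',\alpha(\D))$ has a unique pseudo-expectation $\gamma:\B'\to\I$, and that $\gamma$ is multiplicative.
\begin{enumerate}
\item\label{u1} There is a unique $*$-homomorphism $\rho:\A'\to\M$ with $\rho\alpha=\mathrm{id}_\C$. It agrees with $\gamma$ on $\B'$.
\item\label{u2} $(\A',\alpha(\D))$ has a unique pseudo-expectation, which equals $F\rho$ for every $F\in\F$.
\end{enumerate}
\end{proposition}
\begin{proof}
We suppress $\alpha$.

\eqref{u1} Let $\rho:\A'\to\M$ be any ccp map fixing $\C$. By Lemma~\ref{rigid}, $\rho|_{\B'}=\gamma$. So $\rho$ is multiplicative on $\C$ and on $\B'$, which together generate $\A'$. This gives existence and uniqueness.

\eqref{u2} Let $\Phi_1,\Phi_2$ be pseudo-expectations for $(\A',\D)$. Both restrict to $E$ on $\C$ and to $\gamma$ on $\B'$, and both are $\B'$-bimodule maps. The algebra $\A'$ is the closed span of $\B'$ and the words
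\[n=b_0v_1b_1\cdots v_kb_k,\qquad b_i\in\B',\ v_i\in\N.\]
Fix such a word, and put $t=\Phi_1(n)-\Phi_2(n)$. For $d_0,\dots,d_k\in\D$, let $s=d_0v_1d_1\cdots v_kd_k\in\C$. Then $ss^*\in\D$ and $s^*n\in\B'$, so
\[ss^*\Phi_j(n)=\Phi_j(ss^*n)=E(s)\gamma(s^*n)\qquad(j=1,2).\]
Thus $ss^*t=0$, and so $t^*s=0$ in $\M$. By Lemma~\ref{tools}\eqref{t4}, we may replace the $d_i$, one at a time, by arbitrary elements of $\I$. In particular $t^*\rho(n)=0$. Since $nn^*\in\B'$, this gives $\gamma(nn^*)t=0$. But $n=\lim_m(nn^*)^{1/m}n$, so $t=\lim_m\gamma(nn^*)^{1/m}t=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}[cf.\ {\cite[Theorem~3.30]{P}}]\label{main}
For any regular inclusion $(\C,\D)$, the following are equivalent.
\begin{enumerate}
\item\label{m1} $(\C,\D)$ has a Cartan envelope.
\item\label{m2} $(\C,\D)$ has the faithful unique pseudo-expectation property.
\item\label{m3} $(\cP,\D)$ has the ideal intersection property for every $C^*$-algebra $\cP$ with $\D\subseteq\cP\subseteq\C$.
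\item\label{m4} $(\C,\D)$ has the ideal intersection property, and so does $(C^*(\D,v),\D)$ for every $v$ in some set of normalizers with dense span.
\item\label{m5} $(\C,\D)$ is aperiodic and has the ideal intersection property.
\end{enumerate}
If these conditions hold, then so do the following.
\begin{description}
\item[\sc Uniqueness] For Cartan envelopes $(\A_j,\B_j\ms\alpha_j)$, $j=1,2$, there is a unique $*$-isomorphism $\psi:\A_1\to\A_2$ with $\psi\alpha_1=\alpha_2$. It maps $\B_1$ onto $\B_2$.
\item[\sc Minimality] Let $(\A',\B'\ms\alpha)$ be a Cartan package such that $(\B',\alpha(\D))$ has a unique pseudo-expectation, and this map is multiplicative. Then $\A'$ has an ideal $J$, with quotient map $q$, such that $J\cap\alpha(\C)=0$ and $(q(\A'),q(\B')\ms q\alpha)$ is a Cartan envelope.
\end{description}
\end{theorem}

\begin{proof}
\eqref{m2}$\Rightarrow$\eqref{m3} This is an argument from~\cite{PZ}. If $J$ is an ideal of $\cP$ with $J\cap\D=0$, the quotient map $\D+J\to\D$ extends to a pseudo-expectation that vanishes on $J$. Faithfulness gives $J=0$.

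\eqref{m3}$\Rightarrow$\eqref{m4} is clear, and \eqref{m4}$\Rightarrow$\eqref{m5} follows from Proposition~\ref{single} and Theorem~\ref{aper}.

\eqref{m5}$\Rightarrow$\eqref{m2} By Theorem~\ref{aper}, there is a unique pseudo-expectation $E$. Every $F\in\F$ restricts to $E$, so $E$ is faithful by Proposition~\ref{joint}.

\eqref{m1}$\Rightarrow$\eqref{m2} Let $(\A,\B\ms\alpha)$ be a Cartan envelope. Suppress $\alpha$ and regard $\D\subseteq\B\subseteq I(\D)=I(\B)$. A pseudo-expectation for $(\C,\D)$ extends to $\A$, and the extension fixes $\B$ by injectivity and rigidity. It is therefore a pseudo-expectation for $(\A,\B)$, so it is the faithful map $\Delta$.

\eqref{m2}$\Rightarrow$\eqref{m1} Put $\hat\C=C^*(\C\cup\I)\subseteq\M$. By Lemma~\ref{tools}\eqref{t2} and rigidity, Proposition~\ref{univ} applies to $(\hat\C,\I)$. Hence $(\hat\C,\D)$ has a unique pseudo-expectation $\hat E$, the common restriction of all $F\in\F$. It is faithful by Proposition~\ref{joint}. Define
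\begin{equation}\label{model}
\A=\text{the smallest $\hat E$-invariant $C^*$-subalgebra of $\hat\C$ containing $\C$},\qquad\B=\A\cap\I=\hat E(\A).
\end{equation}
Every $v\in\N$ normalizes $\I$ and lies in $\A$, so it normalizes $\B$. The algebra $C^*(\C\cup\B)$ is $\hat E$-invariant, so it equals $\A$. Thus $(\A,\B)$ is regular. As $v^*v,vv^*\in\B$ for $v\in\N$, an approximate unit for $\B$ is one for $\A$.

Since $\D\subseteq\B\subseteq\I$, we have $I(\B)=\I$. A pseudo-expectation for $(\A,\B)$ extends to one for $(\hat\C,\D)$, so it is $\hat E|_\A$. By Theorem~\ref{aper}, $(\A,\B)$ is an aperiodic Cartan inclusion. By construction it is a Cartan envelope.

\emph{Minimality.} Let $\Delta'$ be the conditional expectation for $(\A',\B')$, and take $\gamma$ and $\rho$ as in Proposition~\ref{univ}. The range of $\rho$ lies in $\hat\C$. Since $\gamma\Delta'$ is a pseudo-expectation for $(\A',\alpha(\D))$, we have
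\begin{equation}\label{inter}
\rho\Delta'=\gamma\Delta'=\hat E\rho.
\end{equation}
So $\rho(\A')$ is $\hat E$-invariant and contains $\C$, while $\rho^{-1}(\A)$ is $\Delta'$-invariant and contains $\alpha(\C)$. It follows that $\rho(\A')=\A$, and then $\rho(\B')=\hat E(\A)=\B$. Take $J=\ker\rho$.

\emph{Uniqueness.} Let $(\A',\B'\ms\alpha)$ be a Cartan envelope. By injectivity and rigidity, the embedding $\gamma:\B'\to\I$ is the only pseudo-expectation for $(\B',\alpha(\D))$. So the previous paragraph applies. Now $\gamma\Delta'$ is faithful, and~\eqref{inter} shows that $\rho$ is injective. Thus $\rho$ is an isomorphism onto the envelope~\eqref{model}. It is unique by Proposition~\ref{univ}\eqref{u1}.
\end{proof}

\begin{remark}
The hypothesis in the minimality statement cannot be dropped. If $\D$ is the diagonal of $M_2$, then $(M_2,M_2\ms\mathrm{id})$ is a Cartan package for $(M_2,\D)$, and no quotient of it is the envelope. In~\cite{P} such packages are excluded because $\B'$ is required to be abelian.
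\end{remark}

\section{Nuclearity}\label{nuc}

In this section and the next, $\D$ is abelian. The following theorem decides \cite[Conjecture~4.3.7]{P}.

\begin{theorem}\label{nuclear}
\begin{enumerate}
\item\label{n1} Let $(\A,\B\ms\alpha)$ be the Cartan envelope of a pseudo-Cartan inclusion $(\C,\D)$. Then $\A$ is nuclear if and only if $\alpha$ is a nuclear map. In particular, $\A$ is nuclear if $\C$ is.
\item\label{n2} There is a unital pseudo-Cartan inclusion $(\C,\D)$, with $\C$ simple, separable and non-nuclear, whose Cartan envelope is nuclear.
\end{enumerate}
\end{theorem}

\subsection{From the Inclusion to its Envelope}
The argument is that of \cite[Theorem~5.6.18]{BO}, and is used in a similar way in~\cite{BGHL}.

\begin{proof}[Proof of Theorem~\ref{nuclear}\eqref{n1}]
If $\A$ is nuclear, so is $\alpha$. Suppose $\alpha$ is nuclear, and suppress it. By \cite{Re,Ra}, $\A$ is the reduced algebra of a twist over a Hausdorff \'etale groupoid $G$, and $\B=C_0(G^{(0)})$. Elements of $\A$ are continuous sections of a line bundle over $G$, and normalizers are supported on bisections.

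For each $g\in G$, some $v\in\N(\C,\D)$ has $v(g)\neq0$. For units this holds because $\B=C^*(\Delta(\C))$. Otherwise some word $b_0v_1b_1\cdots v_kb_k$ is non-zero at $g$, and we take $v=v_1\cdots v_k$. For a suitable continuous function $f$, the element $vf(v^*v)\in\C$ is a contraction of modulus one near $g$. So, given a compact set $K\subseteq G$, there is a finite set $S$ of contractions in $\C$ with $\max_{c\in S}|c(g)|=1$ on $K$.

Given $\eps>0$, choose ccp maps $\phi:\C\to M_n$ and $\psi:M_n\to\A$ with $\|\psi\phi(c)-c\|<\eps$ for $c\in S$. The square root of the Choi matrix of $\psi$ gives $\psi(m)=\sum_{i,j,k}m_{ij}b_{ki}^*b_{kj}$ with $\sum b_{ki}^*b_{ki}\leq1$. After perturbing $\psi$, we may assume that the $b_{ki}$ have compact support. Put $\xi=(\sum|b_{ki}|^2)^{1/2}\in C_c(G)$. Then $\sum_{s(h)=x}\xi(h)^2\leq1$ for every unit $x$. For $g\in K$, the Cauchy--Schwarz inequality gives
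\[1-\eps<\max_{c\in S}|\psi\phi(c)(g)|\leq\sum_{s(h)=r(g)}\xi(h)\xi(hg)\leq1.\]
Hence $G$ is amenable~\cite[Lemma~5.6.14]{BO}. The reduced algebra of a twist over an amenable Hausdorff \'etale groupoid is nuclear~\cite{Tk}.
\end{proof}

\subsection{A Simple Counterexample}
Let $\cO$ be the Cuntz algebra generated by isometries $S_0,S_1$. Let $\D=C(\{0,1\}^{\mathbb N})$ be its diagonal Cartan subalgebra, with expectation $\Delta$. We use the notation of Section~\ref{embed} for $(\cO,\D)$, and write $S_\mu$ for the isometry associated with a word $\mu$.

The projections $p_n=S_0^nS_1S_1^*S_0^{*n}$, $n\geq0$, cover a dense open subset of $\{0,1\}^{\mathbb N}$, so their support in $\I$ is $1$. By Lemma~\ref{tools}\eqref{t3}, an element $m\in\M$ is determined by the products $mp_n$. For $r\in\cO$ put
\[\bar r=\Pi\Big(\sum_{n\geq0}S_0^nS_1rS_1^*S_0^{*n}\Big)\in\M,\]
where the sum converges strongly. Then $\bar rS_0^nS_1=S_0^nS_1r$ for all $n$. It follows that $r\mapsto\bar r$ is a unital $*$-homomorphism and
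\begin{equation}\label{self}
\bar rS_0=S_0\bar r,\qquad\bar rS_1=S_1r.
\end{equation}
These are relations of the kind used by Nekrashevych~\cite{Ne} for self-similar groups.

For a unital $C^*$-subalgebra $\Q\subseteq\cO$, let $\cO[\Q]=C^*(\cO\cup\{\bar r:r\in\Q\})$. By~\eqref{self}, this is the closed span of the elements $S_\mu\bar rS_\nu^*$ with $r\in\Q$. It is separable. By Fact~\ref{inj}\eqref{inj4}, it is simple and has injective envelope $\M$.

\begin{lemma}\label{OQ}
$\cO[\Q]$ is nuclear if and only if $\Q$ is nuclear.
\end{lemma}
\begin{proof}
Let $c=S_\mu\bar rS_\nu^*$. For large $n$, the element $S_1^*S_0^{*n}cS_0^nS_1$ equals $r$ if $\mu=\nu$ consists of zeros, and is $0$ otherwise. These compressions therefore converge pointwise to a ccp map $\cO[\Q]\to\Q$ that sends $\bar r$ to $r$. So $\Q$ is nuclear if $\cO[\Q]$ is.

Conversely, suppose $\Q$ is nuclear. We show that $W=\cO[\Q]^{**}$ is injective. Let $q=\inf_nS_0^nS_0^{*n}\in W$, and let $z$ be its central support. In $W$ we have $1-q=\sum p_n$, and $\bar rp_n\in\cO$. Hence $(1-z)W$ is generated by $(1-z)\cO$, and is injective. The projection $q$ commutes with $S_0$ and with each $\bar r$, and $qS_\mu=0$ unless $\mu$ consists of zeros. So $qWq$ is generated by a $*$-homomorphic image of $\Q$ and the unitary $qS_0$, which commutes with it. Thus $qWq$ is injective, and so is $zW$.
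\end{proof}

\begin{proof}[Proof of Theorem~\ref{nuclear}\eqref{n2}]
Put
\[u=S_0S_1^*+S_1S_0^*,\qquad w=S_{10}S_0^*+S_{11}S_{10}^*+S_0S_{11}^*,\qquad e=S_0S_0^*.\]
Then $u^2=w^3=1$ and $e+ueu^*=e+wew^*+w^*ew=1$. Choi~\cite{Ch} proved that such unitaries generate a copy of $C^*_r(\bbZ/2*\bbZ/3)$, which is not nuclear. On the other hand $C^*(u,w,e)=\cO$, because $S_0=uwe+uw^2eu$ and $S_1=uS_0$.

Let $\beta(r)=S_0rS_0^*+S_1rS_1^*$. The symmetry $u$ commutes with $\beta(\cO)$. Define
\[t=u\beta(e)+\beta(1-e),\qquad\Q=C^*(\beta(u),\beta(w),t),\qquad\R=C^*(u,\beta(\cO)).\]
Then $\Q\subseteq\R\cong\cO\oplus\cO$. The $*$-homomorphism $\R\to\cO$ with $u\mapsto1$ and $\beta(r)\mapsto r$ maps $\Q$ onto $C^*(u,w)$. By Lemma~\ref{OQ}, $\C=\cO[\Q]$ is not nuclear, while $\cO[\R]$ is nuclear.

The three generators of $\Q$ are unitary normalizers of $\D$. For any such unitary $g$, the relations~\eqref{self} show that $\bar g$ normalizes $\D$. Hence $(\C,\D)$ is regular.

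Let $F\in\F$, $r\in\cO$ and $c=S_\mu\bar rS_\nu^*$. Since $F(c)=F(c)S_\nu S_\nu^*$, the element $F(c)$ is determined by the products
\[F(c)\,S_\nu p_nS_\nu^*=\Delta\big(S_{\mu0^n1}\,r\,S_{\nu0^n1}^*\big),\qquad n\geq0.\]
So $F(c)$ does not depend on $F$. As $\C$ is simple, Theorems~\ref{aper} and~\ref{main} show that $(\C,\D)$ is pseudo-Cartan.

If $\mu=\nu$, the same formula gives $F(c)=S_\mu\overline{\Delta(r)}S_\mu^*$. If $\mu\neq\nu$, then for large $n$ neither of the words $\mu0^n1$, $\nu0^n1$ is an initial segment of the other. The right side then vanishes for large $n$, so $F(c)\in\D$. Since $\Delta(\R)=\beta(\D)\subseteq\R$, the algebra $\cO[\R]$ is $F$-invariant. It therefore contains the envelope $\A$ given by~\eqref{model}.

For the reverse inclusion, consider the $C^*$-algebra $\{r\in\cO:\bar r\in\A\}$. It contains $\Q$ and $\Delta(t)=\beta(1-e)$, hence all of $\beta(\cO)$. It also contains $u\beta(e)=t-\beta(1-e)$ and its conjugate $u\beta(1-e)$ by $\beta(u)$. So it contains $\R$, and $\A=\cO[\R]$ is nuclear.
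\end{proof}

\section{Two Examples}\label{ex}

Question~8.1 of~\cite{P} asks whether an algebra with a pseudo-Cartan subalgebra must contain a Cartan MASA. It need not.

\begin{example}
Let $T\cong A_4$ be the tetrahedral subgroup of $SO(3)=\operatorname{Aut}(M_2)$, positioned so that it permutes the Pauli matrices up to sign. Let $X$ be a finite simplicial complex homotopy equivalent to the $3$-skeleton of a finite-type model of $BT$. Let $Y\to X$ be the associated principal $T$-bundle, and $V$ the associated real vector bundle of rank three. Let $\C$ be the $2$-homogeneous algebra of continuous $T$-equivariant maps $Y\to M_2$.

By Li and Renault~\cite[Section~2]{LR}, $\C$ has a Cartan MASA only if its structure group reduces to the stabilizer of the diagonal, that is, only if $V$ has a line subbundle. Since $H^1(X;\bbZ/2)=\operatorname{Hom}(A_4,\bbZ/2)=0$, such a subbundle would be trivial, and so $w_3(V)=0$. But the class $w_3\in H^3(BT;\bbZ/2)$ restricts to $xy(x+y)\neq0$ on the Klein four-group, and restriction to the $3$-skeleton is injective on $H^3$. Hence $\C$ has no Cartan MASA.

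Let $U$ be the union of the open maximal simplices of $X$. It is open and dense, and $Y$ has a continuous section $s$ over $U$. Let $\D$ consist of those $f\in\C$ that vanish over $X\setminus U$ and are diagonal on $s(U)$. Then $\D^c$ is abelian, $\D$ is an essential ideal of $\D^c$, and every non-zero ideal of $\C$ meets $\D$. An element of $\C$ whose values are all multiples of $1$ or of a Pauli matrix normalizes $\D$. By local triviality and a partition of unity, such elements span $\C$. So $(\C,\D)$ is pseudo-Cartan.
\end{example}

Question~8.5 of~\cite{P} asks whether the unitization of a pseudo-Cartan inclusion is pseudo-Cartan. Again the answer is no.

\begin{example}\label{unit}
Let $X=[0,1)\times[0,1]$, $Z=[0,1)\times\{0\}$ and $\C=C_0(X,M_2)$. Let $\D$ consist of the diagonal-valued functions that vanish on $Z$. Scalar functions times matrix units are normalizers, and $\D^c$ is the algebra of all diagonal-valued functions in $\C$. So $(\C,\D)$ is pseudo-Cartan.

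Let $v\in\N(\tilde\C,\tilde\D)$ have limit $\lambda1$ at infinity. Since $v^*v\in\tilde\D$, we have $v^*v=|\lambda|^21$ on $Z$. Each value of $v$ off $Z$ is diagonal or antidiagonal, and by continuity the same holds on $Z$. If $\lambda=0$, then $v$ vanishes on $Z$. Otherwise $v|_Z$ is a path of invertible matrices of these two types that tends to $\lambda1$, so it is diagonal. Thus every normalizer is diagonal on $Z$, and $(\tilde\C,\tilde\D)$ is not regular.
\end{example}

\section{Questions}\label{qu}

Regularity cannot be omitted from the equivalence of \eqref{m2} and \eqref{m3} in Theorem~\ref{main}, by~\cite{Z1}. We have not decided whether it can be omitted from Theorem~\ref{aper}. It enters the proof only through Claim~1.

\begin{question}[\cite{KM2}]
Is a non-regular inclusion with a unique pseudo-expectation aperiodic?
\end{question}

Our proof of Theorem~\ref{nuclear}\eqref{n1} uses the groupoid model, and so needs $\D$ to be abelian.

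\begin{question}
Let $(\A,\B\ms\alpha)$ be the Cartan envelope of $(\C,\D)$, with $\D$ not abelian. If $\C$ is nuclear, must $\A$ be nuclear?
\end{question}

\end{document}
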